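\documentclass[pra,twocolumn,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\mathop{\rm sech}}

\begin{document}

\title{Berry phase and achromatic focusing in atom optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-level atom crossing two tilted standing light waves of opposite
detunings is known to acquire only a Berry phase, provided the motion is
adiabatic. The resulting lens has a focal length proportional to the atomic
velocity. We remove both limitations with a row of such waves. Within the
rotating wave and Raman-Nath approximations, suitable tilts cancel the
dynamical phase and the nonadiabatic corrections up to an error exponentially
small in the number of waves. This holds at every position, field strength,
and velocity below a given limit. One choice of tilts leaves only the Berry
phase. Another leaves a phase proportional to the velocity, and hence a lens
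whose focal length is independent of the velocity. We also show that the least
amount of light needed for such a lens with relative error $\epsilon$ grows as
$\ln^2(1/\epsilon)$, and we determine the coefficient.
\end{abstract}
\maketitle

\section{Introduction}

Standing light waves serve as lenses for atoms and are the basis of atom
lithography \cite{Timp,McClelland,Oberthaler}. The phase they imprint is usually
dynamical, but it can also be geometric \cite{Berry84,Mironova}. In either case
slow and fast atoms come to a focus at different distances. In this paper we
show how to give them a common focus, to any accuracy and over any range of
velocities, and we find how much light this requires.

\subsection{Brief review of chromatic aberration}

A phase $\Phi(x)$ imprinted on an atom of mass $M$ and velocity $v$ deflects
it by the angle $\hbar\Phi'(x)/(Mv)$. The dynamical phase is proportional to
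the transit time, so the focal length of a conventional thin lens scales as
$F\propto v^2$ \cite{Cohen}.

Mironova, Efremov and Schleich \cite{Mironova} observed that two tilted
standing waves of opposite detunings cancel the dynamical phase and add their
Berry phases. The same authors developed this idea into a lens with reduced
chromatic aberration \cite{Efremov}. Since the Berry phase does not depend on
$v$, that lens has $F\propto v$. A velocity-independent focal length requires
$\Phi\propto v$.

\subsection{Our approach}

We use $2N$ standing waves with identical Eckart envelopes. Half of them have
the detuning $\Delta$ and half the detuning $-\Delta$, and only their tilts are
adjusted. Our starting point is an identity: the Berry phase of one wave is
exactly a finite difference of its full nonadiabatic phase, taken between two
imaginary tilts. We then reproduce this difference, or its derivative with
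respect to the detuning, by a sum over real tilts. The first option isolates
the Berry phase, and the second gives $\Phi\propto v$. The error is bounded
explicitly in Eq.~(\ref{main}).

We then allow arbitrary envelopes and wave fronts. Causality forces a minimal
amount of light for a given chromatic error. Its exact asymptotic value is
Eq.~(\ref{Wmin}).

\subsection{Relation to earlier work}

The set-up, the use of opposite detunings, and the adiabatic phases for the
Eckart envelope come from Ref.~\cite{Mironova}. Our results go beyond
Refs.~\cite{Mironova,Efremov} in three respects: (i) no adiabatic approximation
is made, (ii) the focal length itself becomes independent of the velocity, and
(iii) the cost of this correction is determined.

The idea of correcting chromatic aberration by the Doppler shift of a tilted
beam is due to Drewsen, Spreeuw and Mlynek \cite{Drewsen}, see also
Ref.~\cite{Steuernagel}. A single tilted beam makes $F$ stationary at one
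velocity. We show in Sec.~VI that a loss-free lens using one laser frequency
cannot make $F$ flat through third order.

Corrections to the Berry phase form an asymptotic series \cite{Berry87}. Kiumi
\cite{Kiumi} has recently canceled any fixed number of them, for general gapped
Hamiltonians, by extrapolating and averaging phases estimated in separate runs.
The remaining bias decays as a power of the run time. Our model is more
special, but the cancellation takes place in a single coherent passage and the
error is exponentially small.

The exact phase for the Eckart envelope is that of the Rosen-Zener model
\cite{Rosen,Torosov}. The quadrature lemma in Appendix~A is a case of known
results \cite{Kane,Gilboa}, and the use of a fixed point to prove it follows
Refs.~\cite{Kane,BRV}. Bounds from causality are familiar for absorbers of
electromagnetic waves \cite{Rozanov}, and bandwidth limits for achromatic lenses
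of light are given in Ref.~\cite{Presutti}.

\subsection{Outline of the article}

Section II defines the model, and Sec.~III relates the Berry phase to the exact
phase of one wave. In Sec.~IV we choose the tilts and state the error bound,
which we apply to focusing in Sec.~V. Section VI deals with the minimal amount
of light, and Sec.~VII with the range of validity. The existence of the tilts,
the error bound, and the formula for the minimal amount of light are proved in
Appendices A, B and C, respectively.

\section{Formulation of the problem}

We first write down the equations of motion for a general field with two
frequencies, and then specialize to a row of identical zones.

\subsection{Set-up}

As in Ref.~\cite{Mironova}, the atom moves classically along $y=v(t-t_0)$,
where $t_0$ is its arrival time. We make the rotating wave and Raman-Nath
approximations and neglect spontaneous emission. The transverse coordinate $x$
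is then a parameter, and the amplitudes of the ground and excited states obey
\begin{equation}\label{eom}
 i\dot A_g=\tfrac12\Omega(x)G^*(t)A_e,\quad
 i\dot A_e=\tfrac12\Omega(x)G(t)A_g
\end{equation}
with
\begin{equation}\label{G}
 G(t)=u_+(y)e^{i\Delta t}+u_-(y)e^{-i\Delta t},\qquad\Delta>0 .
\end{equation}
Here $u_\pm$ are the complex envelopes of the fields with detunings
$\pm\Delta$. For standing waves the Rabi frequency is
$\Omega(x)=\Omega_0\sin qx$. Sections III and IV hold for any real profile
$\Omega(x)$.

\subsection{Row of tilted standing waves}

We take
\begin{equation}\label{row}
 u_\pm(y)=\sum_{j=1}^N\sech\Big(\frac{y-y_j^\pm}{w}\Big)e^{\pm i\kappa_j^\pm y}.
\end{equation}
Each term, or zone, is formed by two running waves. Their wave vectors have the
$x$-components $q$ and $-q$ and the common $y$-component $\pm\kappa_j^\pm$. The
$z$-component adjusts their length, so all zones have the same period. The atom
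sees the effective detuning $\pm(\Delta+\kappa_j^\pm v)$. We introduce the
dimensionless quantities
\begin{equation}\label{dimless}
 \delta\equiv\frac{\Delta w}{2v},\quad
 \alpha\equiv\frac{\Omega w}{2v},\quad
 \eta_j^\pm\equiv\frac{\kappa_j^\pm w}{2},\quad
 a\equiv\frac{\Omega}{\Delta}=\frac\alpha\delta .
\end{equation}
The tilts $\eta_j^\pm$ and the field strength $a$ do not depend on $v$.

We treat the zones as separate, so that the scattering matrix $S$ is the
product of their individual ones. For a finite spacing $D$, cutting each
envelope at the distance $D/2$ from its center shows that this changes the
final state by at most $16N|\alpha|e^{-D/2w}$.

\section{Exact phase and Berry phase}

In this section we consider one zone. We bring its exact phase into a
convenient form and extract the Berry phase from it without any expansion.

\subsection{Exact phase}

An atom entering an untilted zone in the ground state leaves it with
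\cite{Rosen,Torosov}
\begin{equation}\label{RZ}
 A_g=\frac{\Gamma(\frac12+i\delta)^2}
 {\Gamma(\frac12+\alpha+i\delta)\Gamma(\frac12-\alpha+i\delta)},\quad
 |A_e|=\frac{|\sin\pi\alpha|}{\cosh\pi\delta}.
\end{equation}
Let $\varphi(\delta,\alpha)$ be the phase of $A_g$, continued from $\varphi=0$
at $\alpha=0$. It is odd in $\delta$ and even in $\alpha$. Taylor's formula
with the trigamma function $\psi'=(\ln\Gamma)''$ gives, for $\alpha\ge0$,
\begin{equation}\label{phi}
 \varphi(\delta,\alpha)=\int_{-\alpha}^{\alpha}ds\,(\alpha-|s|)\,\chi(\delta,s),
\end{equation}
where
\begin{equation}\label{chi}
 \chi(\delta,s)\equiv
 \frac{\psi'(\frac12+s-i\delta)-\psi'(\frac12+s+i\delta)}{2i}.
\end{equation}
These formulas continue $\varphi$ analytically to ${\rm Re}\,\delta>0$.

A tilt replaces $\delta$ by $\delta+\eta$. The sum of the phases of all zones
is therefore
\begin{equation}\label{Phi}
 \Phi=\sum_{j=1}^N\big[\varphi(\delta+\eta_j^+,\alpha)
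 -\varphi(\delta+\eta_j^-,\alpha)\big].
\end{equation}

\subsection{Berry phase as a finite difference}

The recurrence $\psi'(z)-\psi'(z+1)=z^{-2}$ yields
\begin{equation*}
 \frac{\chi(\delta+\frac i2,s)-\chi(\delta-\frac i2,s)}{i}
 =\frac12\sum_\pm\frac1{(s\pm i\delta)^2}.
\end{equation*}
We insert this in Eq.~(\ref{phi}) and use
$(s\pm i\delta)^{-2}=-\partial_s^2\ln(s\pm i\delta)$ to find
\begin{equation}\label{identity}
 \frac{\varphi(\delta+\frac i2,\alpha)-\varphi(\delta-\frac i2,\alpha)}{i}
 =-\ln\Big(1+\frac{\alpha^2}{\delta^2}\Big).
\end{equation}
The Berry phase of a zone with tilt $\eta$ is $-\eta\ln(1+a^2)$
\cite{Mironova}. Thus the right-hand side is the Berry phase per unit tilt,
although the left-hand side contains all nonadiabatic corrections.

For $m=1,2$ we define the linear functionals
\begin{equation}\label{L}
 L_mh\equiv\int_{-1/2}^{1/2}d\sigma\,h^{(m)}(i\sigma).
\end{equation}
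Equation (\ref{identity}) and its derivative with respect to $\delta$ state
that the function $h(\eta)=\varphi(\delta+\eta,\alpha)$ satisfies
$L_mh=\Phi_m$, with
\begin{equation}\label{targets}
 \Phi_1\equiv-\ln(1+a^2),\qquad
 \Phi_2\equiv\frac{4v}{\Delta w}\,\frac{a^2}{1+a^2}.
\end{equation}
At every field strength, $\Phi_1$ is independent of $v$ and $\Phi_2$ is
proportional to $v$.

\section{Cancellation of dynamical phase and nonadiabatic corrections}

Imaginary tilts are not available in the laboratory. We now imitate them by
real ones and bound the error.

\subsection{Conditions on the tilts}

Comparing Eqs.~(\ref{Phi}) and (\ref{L}), we require
\begin{equation}\label{moments}
 \sum_{j=1}^N\big[P(\eta_j^+)-P(\eta_j^-)\big]=c\,L_mP
\end{equation}
for all polynomials $P$ of degree at most $n$. The real number $c$ sets the
strength of the phase. These conditions involve neither $x$ nor $v$. For $m=1$
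the choice $P=\eta$ shows that $c\,\Phi_1$ is exactly the sum of the Berry
phases of the $2N$ zones.

The two zones of Ref.~\cite{Mironova} correspond to $m=1$, $\eta^\pm=\pm H$ and
$c=2H$. They satisfy Eq.~(\ref{moments}) for $n=2$ but not for $n=3$. Indeed,
from
\begin{equation}\label{chi0}
 \chi(\delta,0)=\frac1\delta+\frac1{12\,\delta^3}+O(\delta^{-5})
\end{equation}
we find that near a node their phase deviates from the Berry phase by the
relative amount $(H^2+\frac14)/\delta^2+O(\delta^{-4})$.

In Appendix~A we prove that Eq.~(\ref{moments}) has a real solution with all
$|\eta_j^\pm|\le H$ whenever
\begin{equation}\label{hyp}
 H\ge n\ge5,\quad N\ge4n,\quad
 |c|\le c_{\max}\equiv\frac{2N}3\Big(\frac Hn\Big)^m .
\end{equation}

\subsection{Accuracy of the cancellation}

We fix such tilts and define
\begin{equation}\label{r}
 v_{\max}\equiv\frac{\Delta w}{4H},\qquad
 r\equiv\frac H\delta=\frac{v}{2v_{\max}}.
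\end{equation}
The estimates of Appendix~B then give our main result.

{\it For $m=1$ or $2$, every velocity $0<v\le v_{\max}$, and every field
strength $a=a(x)$, the final state of the atom obeys
\begin{equation}\label{main}
 \big\|S|g\rangle-e^{ic\Phi_m}|g\rangle\big\|
 \le300\,NHa^2r^n+6Nr^{3n}.
\end{equation}
The first term bounds $|\Phi-c\Phi_m|$, and moreover}
\begin{equation}\label{deriv}
 \big|\partial_a^k(\Phi-c\Phi_m)\big|\le600\,NH|a|^{2-k}r^n,\quad k=1,2 .
\end{equation}

Since $r\le1/2$, the error is exponentially small in $n$, and $8n$ zones
suffice. The accuracy is not bought by making the phase small. For
$|c|=c_{\max}$ the relative error of the phase is at most
\begin{equation}\label{rel}
 450\,n\,r^n(1+a^2)\quad\text{and}\quad225\,n^2r^{n-1}(1+a^2)
\end{equation}
for $m=1$ and $m=2$, respectively.

In particular, take $m=1$, $H=n$ and $v=v_{\max}$, so that $\delta=2n$. The
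relative deviation from the Berry phase is then $O(\delta\,2^{-\delta/2})$. It
is exponentially small in the adiabaticity parameter $\delta$, whereas for two
zones it decays only as $\delta^{-2}$.

\section{Achromatic focusing}

We now take $m=2$. The Berry phases of the zones add up to zero, and the
remaining phase is proportional to the velocity. We discuss the lens it
produces and give two short rows explicitly.

\subsection{Focal length}

The phase $c\Phi_2$ deflects the atom by the angle
\begin{equation}\label{angle}
 \frac{\hbar c}{Mv}\frac{\partial\Phi_2}{\partial x}
 =\frac{4\hbar c}{M\Delta w}\,\frac{d}{dx}\frac{a^2(x)}{1+a^2(x)},
\end{equation}
which does not contain $v$. Hence all rays, and not only the paraxial ones,
are the same for all velocities. By Eq.~(\ref{deriv}), for $|c|=c_{\max}$ the
true angle differs from this one by a relative amount of at most
$225\,n^2r^{n-1}(1+a^2)^2$.

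For $a=a_0\sin qx$ and $c=-c_{\max}$, each node is therefore a converging lens
with
\begin{equation}\label{F}
 \frac1{F_0}=\frac{8\hbar|c|a_0^2q^2}{M\Delta w},\qquad
 \Big|\frac{F_0}{F(v)}-1\Big|\le225\,n^2r^{n-1}
\end{equation}
for all $v\le v_{\max}$.

A Gaussian packet of width $\Delta x_0$ within the parabolic region has, at the
distance $y$ behind the lens, the width \cite{Mironova}
\begin{equation}
 \Delta x=\sqrt{\Delta x_0^2\Big(1-\frac yF\Big)^2
 +\Big(\frac{\hbar y}{Mv\Delta x_0}\Big)^2}.
\end{equation}
If $F\propto v$ or $F\propto v^2$, the first term vanishes in a given plane for
only one velocity. Here it vanishes at $y=F_0$ for all of them, up to the error
in Eq.~(\ref{F}), and only diffraction remains.

\subsection{Spherical aberration}

For $c>0$ the antinodes focus. With $a=a_0\cos\vartheta$ and
$b\equiv a_0^2/(1+a_0^2)$ we have
\begin{equation*}
 \frac{a^2}{1+a^2}=b-b(1-b)\Big[\vartheta^2+\Big(b-\frac13\Big)\vartheta^4
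 +O(\vartheta^6)\Big].
\end{equation*}
The choice $\Omega_0^2=\Delta^2/2$ removes the quartic term. The leading
spherical aberration then vanishes for all velocities at once, up to the error
in Eq.~(\ref{deriv}).

\subsection{Explicit short rows}

Four zones with $\eta^+=(0,0)$ and $\eta^-=(H,-H)$ satisfy Eq.~(\ref{moments})
for $n=3$ and $c=-H^2$. Equations (\ref{Phi}) and (\ref{chi0}) give
\begin{equation}\label{four}
 \frac{F_0}{F(v)}=1+\frac{H^2+\frac12}{\delta^2}+O(\delta^{-4}),
\end{equation}
so the chromatic error is of order $v^2$.

Eight zones with $\eta^+=(0,0,\eta_1,-\eta_1)$ and
$\eta^-=(\eta_2,\eta_2,-\eta_2,-\eta_2)$ reach $n=5$ if
\begin{equation}
 2\eta_1^4+\eta_1^2=4\eta_2^4+2\eta_2^2,\qquad c=\eta_1^2-2\eta_2^2<0 .
\end{equation}
Here we have used $L_2\eta^2=2$ and $L_2\eta^4=-1$. The chromatic error is now
of order $v^4$.

As an estimate, consider four zones for argon with $w=20\,\mu$m,
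$\kappa=3\times10^6\,$m$^{-1}$, $q=10^6\,$m$^{-1}$, $\Delta=10^{10}\,$s$^{-1}$
and $a_0^2=0.1$. Then $F_0\approx17\,$cm, and $F$ varies by less than $5\%$
over all velocities below $700\,$m/s.

\section{Minimal amount of light}

It is natural to ask whether a different field could achieve the same accuracy
with much less light. To answer this question we admit arbitrary envelopes
$u_\pm\in L^1\cap L^2$ in Eq.~(\ref{G}). At fixed $\Omega_0$ and beam height,
the laser power is proportional to
\begin{equation}\label{W}
 W\equiv\int dy\,\big(|u_+|^2+|u_-|^2\big).
\end{equation}

\subsection{Response near a node}

Near a node Eq.~(\ref{eom}) gives $A_g=1-\Omega^2K+O(\Omega^4)$, where
\begin{equation}\label{K}
 K(v,t_0)=\frac14\int_{-\infty}^\infty dt\int_{-\infty}^tdt'\,G^*(t)G(t').
\end{equation}
The imaginary part of $K$ determines the focal length, and the real part the
loss to the excited state. A perfect achromat has $K=iCv$ with a constant
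$C>0$, corresponding to $1/F=2\hbar C\Omega_0^2q^2/M$. We say that a field has
the error $\epsilon$ on the band $0<v_1\le v\le v_2$ if
\begin{equation}\label{eps}
 |K(v,t_0)-iCv|\le\epsilon\,Cv
\end{equation}
for all these velocities and all arrival times.

Two frequencies are necessary for small errors without loss. For one frequency
and no loss in the band, $v^2K$ is a constant multiple of
$f(p)=\int d\sigma(\kappa)/(p+\kappa)$. Here $p=\Delta/v$, and $\sigma\ge0$ is
the power spectrum of the envelope. The Cauchy-Schwarz inequality gives
$2f'f'''\ge3f''^2$. An achromat needs $f\propto p^{-3}$, for which the two
sides are in the ratio $360:432$. Hence $F$ cannot be flat through third order
at any velocity inside the band.

\subsection{Optimal scaling}

With two frequencies any accuracy can be reached. In Appendix~C we prove the
following result.

{\it For fixed $C$, $\Delta$, $v_1$ and $v_2$, the infimum of $W$ over all
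fields with error $\epsilon$ is
\begin{equation}\label{Wmin}
 W_{\min}=\Big[\frac2{\pi^2}+o(1)\Big]C\Delta\,(v_2-v_1)^2\ln^2\frac1\epsilon
\end{equation}
as $\epsilon\to0$.}

In particular, no field with finite $W$ is exactly achromatic.

The row of Sec.~IV with $H=n$, $N=4n$ and $c=-c_{\max}$ has $W=4Nw$ and
$C=4|c|/(\Delta^3w)$. It follows that
\begin{equation}
 W=24\,C\Delta\,v_{\max}^2n^2,\qquad\epsilon=O(n^22^{-n}).
\end{equation}
The excitation amplitudes of the zones enter $K$ quadratically and are
negligible in this estimate. A common factor in $u_\pm$ adjusts $C$ without
changing $W/C$. For $v_2=v_{\max}$ and fixed $v_1/v_2$ the row is thus optimal
up to a constant factor, and it is in addition achromatic far from the nodes.

\section{Conclusions}

We have shown that the tilts of a row of identical standing waves can select a
single term in the velocity dependence of the atomic phase, with an
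exponentially small error. The term independent of $v$ is the Berry phase. The
term linear in $v$ gives a lens with one focal length for all velocities below
$v_{\max}$. The light needed for such a lens grows only as the square of the
logarithm of the inverse error, and it cannot grow more slowly.

These statements are exact consequences of Eq.~(\ref{eom}), and they share its
limitations. The longitudinal kinetic energy must be large compared with the
light shifts, and spontaneous emission must be rare. Both conditions set a
lowest useful velocity. The tilts cannot exceed the optical wave number. This
does not affect the lower bound in Eq.~(\ref{Wmin}), but the fields that attain
its coefficient are constructed without this constraint.

The Raman-Nath approximation can be controlled as follows. Let the row, with
its tails cut off, be crossed in the time $T$, and let
${\cal A}\equiv\frac12\Omega_0\int|G|dt$. The first two $x$-derivatives of the
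evolution matrix are bounded by $q{\cal A}$ and $q^2({\cal A}+{\cal A}^2)$. By
Duhamel's formula, the omitted kinetic energy changes a normalized packet
$\Psi$ by at most
\begin{equation*}
 \frac{\hbar T}{2M}\big[\|\Psi''\|+2q{\cal A}\|\Psi'\|
 +q^2({\cal A}+{\cal A}^2)\big].
\end{equation*}
Since the tilts do not depend on $q$, this can be made arbitrarily small by
enlarging the period and the packet together, at the price of a longer focal
length.

Finally, our proof that the tilts exist for all $n$ uses a fixed point theorem,
and we have not optimized the constants in Eq.~(\ref{main}). For a first
experiment the explicit rows of Sec.~V\,C are the natural choice.

\appendix

\section{Existence of the tilts}

In this appendix we solve Eq.~(\ref{moments}) under the conditions (\ref{hyp}).
We first represent $L_m$ by two probability measures, and then replace each of
them by $N$ points of equal weight.

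\subsection{Representation by measures}

Let $P$ be a real polynomial of degree at most $l$, where $l\ge n$, with
$|P|\le1$ on $[-H,H]$. Then $Q(\theta)\equiv P(H\sin\theta)$ is a trigonometric
polynomial bounded by one. Bernstein's inequality gives
$|Q^{(k)}(\theta)|\le l^ke^{l|{\rm Im}\,\theta|}$. We have
\begin{equation*}
 P'=\frac{Q'}{H\cos\theta},\qquad
 P''=\frac{Q''+Q'\tan\theta}{H^2\cos^2\theta}.
\end{equation*}
At $\eta=i\sigma$ with $|\sigma|\le\frac12$, the angle $\theta$ is imaginary,
with $|\theta|\le|\sigma|/H$, $\cos\theta\ge1$ and $|\tan\theta|\le1/(2H)$.
Therefore
\begin{equation}\label{Lbound}
 |L_mP|\le\frac98\Big(\frac lH\Big)^m
 \int_{-1/2}^{1/2}d\sigma\,e^{l|\sigma|/H}.
\end{equation}
For $l=n\le H$ the integral is at most $2(\sqrt e-1)<4/3$. Hence $cL_m/N$ is a
real functional of norm at most one on the polynomials of degree at most $n$.

By the Hahn-Banach and Riesz theorems it is represented by a real measure
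$\mu_+-\mu_-$ on $[-H,H]$ of total variation at most one. Since $L_m1=0$, the
positive measures $\mu_\pm$ have the same mass $\mu_0\le1/2$. We write
$\eta=H\cos\theta$ with $0\le\theta\le\pi$ and set
\begin{equation}
 \nu_\pm\equiv\mu_\pm+(1-\mu_0)\frac{d\theta}\pi .
\end{equation}
These are probability measures with $\nu_\pm\ge d\theta/(2\pi)$, and their
difference still represents $cL_m/N$. Equation (\ref{moments}) follows by
applying the next lemma to $\nu_+$ and to $\nu_-$.

\subsection{Quadrature with equal weights}

{\it If $\nu\ge d\theta/(2\pi)$ is a probability measure on $[0,\pi]$ and
$N\ge4n$, there are points $\theta_1,\dots,\theta_N$ such that}
\begin{equation}\label{quad}
 \frac1N\sum_{j=1}^N\cos l\theta_j=\int\cos l\theta\,d\nu,\qquad0\le l\le n .
\end{equation}

To prove this, let $\cal K$ be the set of real functions $g$ on $[0,\pi]$ with
$g(0)=g(\pi)=0$ and Lipschitz constant at most $1/8$. It is convex and compact
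in the uniform norm. For $g\in\cal K$ the function
$F_g(\theta)\equiv\nu([0,\theta])+g(\theta)$ increases with slope at least
$1/(2\pi)-1/8>0$. The points
\begin{equation*}
 \theta_j(g)\equiv\min\{\theta:F_g(\theta)\ge(j-\tfrac12)/N\}
\end{equation*}
therefore depend continuously on $g$. Their distribution function $E_g$ is
$F_g$ rounded to the nearest multiple of $1/N$. Thus $D_g\equiv F_g-E_g$ obeys
$|D_g|\le1/(2N)$. We extend $D_g$ to an odd $2\pi$-periodic function.

We use the operator of M.~Riesz \cite{Zygmund},
\begin{equation*}
 ({\cal R}f)(\theta)\equiv\sum_{k=1}^{2n}
 \frac{(-1)^{k+1}f(\theta+t_k)}{4n\sin^2(t_k/2)},\quad
 t_k\equiv\frac{(2k-1)\pi}{2n}.
\end{equation*}
It equals $d/d\theta$ on trigonometric polynomials of degree at most $n$, and
the moduli of its coefficients add up to $n$. It maps odd functions to even
ones with zero mean. Because $n/(2N)\le1/8$, the map
\begin{equation*}
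 g\mapsto\int_0^\theta d\theta'\,({\cal R}D_g)(\theta')
\end{equation*}
takes $\cal K$ into itself. It is continuous, so by Schauder's theorem it has a
fixed point $g$.

Being a combination of shifts, $\cal R$ acts on each Fourier component
separately. At the fixed point, $g$ and $D_g$ therefore have the same
coefficients of $\sin l\theta$ for $l\le n$. Hence
$E_g(\theta)-\nu([0,\theta])=g-D_g$ is orthogonal to these functions, and
integration by parts gives Eq.~(\ref{quad}).

\section{Estimate of the error}

Here we derive Eqs.~(\ref{main}) and (\ref{deriv}), treating first the phase
and then the excitation.

\subsection{Phase}

For $Y\equiv|{\rm Im}\,z|>0$ we have
\begin{equation}
 |\psi'(z)|\le\sum_{k\in\mathbb Z}\frac1{|z+k|^2}\le\frac\pi Y\coth\pi Y .
\end{equation}
Consider the ellipse in the $\eta$-plane with foci $\pm H$ and semi-axes
$H(r^{-1}\pm r)/2$. Since $r\le1/2$, on and inside it
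${\rm Re}(\delta+\eta)\ge3\delta/8\ge15/4$. Consequently
$|\chi(\delta+\eta,s)|\le9/\delta$ there, for every real $s$. The expansion in
Chebyshev polynomials $T_l$ then satisfies \cite{Trefethen}
\begin{equation}\label{cheb}
 \chi(\delta+\eta,s)=\sum_{l\ge0}h_lT_l(\eta/H),\qquad
 |h_l|\le\frac{18}\delta r^l .
\end{equation}
The segment $[-\frac i2,\frac i2]$ lies inside the ellipse, so $L_m$ can be
applied term by term.

Let $\cal E$ be the difference of the two sides of Eq.~(\ref{moments}),
regarded as a functional. It vanishes on $T_l$ for $l\le n$. For $l=n+j$ with
$j\ge1$, Eqs.~(\ref{hyp}) and (\ref{Lbound}) give
\begin{equation*}
 |{\cal E}T_l|\le2N+\frac{3N}4\Big(\frac ln\Big)^2e^{l/2n}
 \le2N+\frac{3N}4e^{(j+1)/2}.
\end{equation*}
In the last step we have used $1+j/n\le e^{j/n}$ and $n\ge5$. Summing two
geometric series we obtain
\begin{align}
 |{\cal E}\chi|&\le\frac{18N}\delta r^{n+1}
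 \Big[\frac2{1-r}+\frac{3e/4}{1-r\sqrt e}\Big]\nonumber\\
 &\le\frac{300N}\delta r^{n+1}.
\end{align}

By Eqs.~(\ref{phi}) and (\ref{targets}), $\Phi-c\Phi_m$ is the integral
(\ref{phi}) with $\chi$ replaced by ${\cal E}\chi$. It vanishes at $\alpha=0$
together with its first derivative. Its second derivative with respect to
$\alpha$ is the sum of the values of ${\cal E}\chi$ at $s=\pm\alpha$. With
$\partial_a=\delta\,\partial_\alpha$ and $r\delta=H$ this gives
Eq.~(\ref{deriv}) for $k=2$. Two integrations over $a$ give the case $k=1$ and
the first term in Eq.~(\ref{main}).

\subsection{Excitation}

In every zone $\delta+\eta\ge H(r^{-1}-1)\ge n\ln(1/r)$, so Eq.~(\ref{RZ})
yields $|A_e|\le2r^{3n}$. The scattering matrix of the zone belongs to $SU(2)$.
Its distance in norm from the diagonal unitary matrix with the same diagonal
phases is
\begin{equation*}
 \sqrt{(1-|A_g|)^2+|A_e|^2}\le\sqrt2\,|A_e| .
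\end{equation*}
Adding the $2N$ contributions gives
$\|S|g\rangle-e^{i\Phi}|g\rangle\|\le6Nr^{3n}$, whatever the relative phases of
the lasers. This completes the proof of Eq.~(\ref{main}).

\section{Evaluation of the minimal amount of light}

We use the abbreviations
\begin{equation}
 p\equiv\frac\Delta v,\quad C_0\equiv4C\Delta^3,\quad
 \Lambda\equiv\frac{v_2-v_1}{\pi\Delta}\ln\frac1\epsilon,
\end{equation}
and denote by $B$ the band $[\Delta/v_2,\Delta/v_1]$. Equation (\ref{Wmin})
then reads $W_{\min}/(C_0\Lambda^2)\to1/2$.

\subsection{Lower bound}

Averaging Eq.~(\ref{K}) over $t_0$ removes the terms that mix the two
frequencies. The average of $4v^2K$ is $k_++k_-$, where
\begin{align*}
 k_\pm(p)&\equiv\int_0^\infty d\xi\,R_\pm(\xi)e^{\mp ip\xi},\\
 R_\pm(\xi)&\equiv\int dy\,u_\pm^*(y+\xi)u_\pm(y).
\end{align*}
We have $|R_\pm|\le W_\pm\equiv\int|u_\pm|^2dy$. Moreover,
${\rm Re}\,k_\pm\ge0$, since it is half the squared modulus of a Fourier
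transform of $u_\pm$.

The functions $f_-\equiv k_-$ and $f_+\equiv k_+^*$ extend to bounded analytic
functions in the upper half-plane, with nonnegative real parts. Their
difference
\begin{equation*}
 J(p)\equiv f_--f_+=\int_0^\infty d\xi\,R(\xi)e^{ip\xi},\quad
 R\equiv R_--R_+^*,
\end{equation*}
has a kernel with $|R|\le W$. On the real axis $J$ has the same imaginary part
as $k_++k_-$, and a real part that is no larger in modulus. Hence
Eq.~(\ref{eps}) implies
\begin{equation}\label{Jband}
 \Big|\frac{p^3J(p)}{iC_0}-1\Big|\le\epsilon\qquad\text{on }B.
\end{equation}

Fix $Y>0$ and let $d\omega\equiv Y\,dp/[\pi(p^2+Y^2)]$ be the Poisson measure
of the point $iY$. The function ${\rm Re}\sqrt{f_\pm}$ is harmonic and at least
$\sqrt{|f_\pm|/2}$, and $|f_\pm(iY)|\le W_\pm/Y$. It follows that
\begin{equation}\label{Kolm}
 \int|J|^{1/2}d\omega\le\sum_\pm\sqrt{2W_\pm/Y}\le2\sqrt{W/Y}.
\end{equation}
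Now consider the bounded analytic function
\begin{equation*}
 g(p)\equiv\Big[\frac{p^3J(p)}{iC_0}-1\Big]\Big(\frac Y{p+iY}\Big)^3 .
\end{equation*}
Its modulus is at most $\epsilon$ on $B$, and at most
$(1+\sqrt{Y^3|J|/C_0})^2$ on the whole real axis. We use
$\ln|g(iY)|\le\int\ln|g|\,d\omega$, Jensen's inequality and Eq.~(\ref{Kolm}),
and arrive at
\begin{equation}\label{two}
 \Big|1+\frac{Y^3J(iY)}{C_0}\Big|
 \le8\,\epsilon^{\omega(B)}\Big(1+2Y\sqrt{W/C_0}\Big)^2 .
\end{equation}

Suppose that $W/(C_0\Lambda^2)\to X<\infty$ along a sequence $\epsilon\to0$.
Along a subsequence, $R(\Lambda\xi)/(C_0\Lambda^2)$ converges in the weak-$*$
sense to a function $\rho(\xi)$ with $|\rho|\le X$. We set $Y=s/\Lambda$ with
fixed $s>0$. Since $\omega(B)=Y(v_2-v_1)/(\pi\Delta)+O(Y^3)$, we have
$\epsilon^{\omega(B)}\to e^{-s}$, and Eq.~(\ref{two}) becomes
\begin{equation}\label{laplace}
 \Big|\int_0^\infty d\xi\Big[\rho(\xi)+\frac{\xi^2}2\Big]e^{-s\xi}\Big|
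 \le\frac{8(1+2s\sqrt X)^2}{s^3}\,e^{-s}.
\end{equation}

The part of the integral with $\xi>1$ is $O(e^{-s})$ as $s\to\infty$. Therefore
\begin{equation*}
 Z(s)\equiv\int_0^1d\xi\,\Big[\rho(\xi)+\frac{\xi^2}2\Big]e^{s(1-\xi)}
\end{equation*}
is bounded on the positive real axis. It is also entire, of exponential type,
and bounded for ${\rm Re}\,s\le0$. The Phragm\'en-Lindel\"of principle in the
two remaining quadrants shows that $Z$ is bounded everywhere. Thus it is
constant, and it vanishes because $Z(-\infty)=0$.

We conclude that $\rho=-\xi^2/2$ almost everywhere on $(0,1)$, and so
$X\ge1/2$. In physical terms, the correlation function of the light must
follow a parabola up to the distance $\Lambda$.

\subsection{Attainment of the bound}

Take an Eckart zone with detuning $\pm\Delta$, tilt $\kappa$ as in
Eq.~(\ref{row}), and amplitude chosen so that it contributes $W_j$ to $W$.
According to Eq.~(\ref{RZ}) it contributes
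\begin{equation*}
 \frac{W_jw}2\,\psi'\Big(\frac12\pm\frac{i(p+\kappa)w}2\Big)
 \longrightarrow\mp\frac{iW_j}{p+\kappa}
\end{equation*}
to $4v^2K$ as $w\to\infty$. If $-\kappa\notin B$, the convergence is uniform on
$B$. The cross terms between separate zones are products of their excitation
amplitudes and vanish in the same limit.

Hence $4v^2K/(iC_0)$ can approach any finite real sum
$\sum_jw_j/(p+\kappa_j)$ with poles outside $B$, at the cost
$W=C_0\sum_j|w_j|$. With $z\equiv1/p$, $\kappa_0=0$ and $\kappa_j=-1/z_j$, our
task is to approximate $z^2$ by
\begin{equation}\label{task}
 w_0+\sum_{j\ne0}\frac{w_jz_j}{z_j-z}
\end{equation}
for $v_1/\Delta\le z\le v_2/\Delta$. We do so by a contour integral of the kind
used in sinc approximation \cite{Stenger}.

Fix $0<z_-<v_1/\Delta$ and $z_+>v_2/\Delta$. For large $\ell$ define
\begin{equation*}
 \Theta(\zeta)\equiv\frac\ell\pi\ln\frac{\zeta-z_-}{\zeta-z_+},\qquad
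 \tilde\Lambda\equiv\frac\ell\pi(z_+-z_-).
\end{equation*}
This function maps the exterior of $[z_-,z_+]$ onto the strip
$|{\rm Im}\,\Theta|<\ell$, and $\Theta=\tilde\Lambda/\zeta+O(\zeta^{-2})$ at
infinity. Its inverse is
\begin{equation}\label{inverse}
 \zeta(\Theta)=\frac{z_++z_-}2+\frac{z_+-z_-}2\coth\frac{\pi\Theta}{2\ell}.
\end{equation}
Let $j_0\equiv\lceil\ell^2\rceil$. Let $\cal C$ be the counterclockwise contour
that $\Theta$ maps onto the boundary of the rectangle
$|{\rm Re}\,\Theta|\le(j_0+\frac12)\pi$, $|{\rm Im}\,\Theta|\le\ell-1$. It
encloses the band. We consider
\begin{equation}
 I(z)\equiv\frac1{2\pi i}\oint_{\cal C}d\zeta\,
 \frac{\zeta^2\,\Theta(\zeta)}{(\zeta-z)\sin\Theta(\zeta)} .
\end{equation}

On $\cal C$ we have $|\Theta|=O(\ell^2)$ and $1/|\zeta-z|=O(\ell)$. The
horizontal sides of the rectangle correspond to arcs of bounded length, on
which $|\sin\Theta|\ge\sinh(\ell-1)$. The vertical sides correspond to arcs
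around $z_\pm$ of length $O(e^{-\pi^2\ell})$, on which $|\sin\Theta|\ge1$.
Therefore $I(z)=O(\ell^3e^{-\ell})$ uniformly on the band.

Outside $\cal C$ the integrand has poles at $z_j\equiv\zeta(j\pi)$ for
$0<|j|\le j_0$, and at infinity. The $z_j$ are real and lie outside
$[z_-,z_+]$. The residue theorem shows that $z^2-I(z)$ equals the expression
(\ref{task}) with
\begin{equation}
 w_0=-\frac{\tilde\Lambda^2}6,\qquad w_j=(-1)^jj\pi\,z_j\,\zeta'(j\pi).
\end{equation}
A term with $z_j=0$ vanishes and is omitted. For real $\Theta$,
Eq.~(\ref{inverse}) gives $|\zeta'|\le\tilde\Lambda/\Theta^2$ and
$|\zeta|\le z_++\tilde\Lambda/|\Theta|$. Hence
\begin{align*}
 \sum_j|w_j|&\le\frac{\tilde\Lambda^2}6+2\sum_{j=1}^{j_0}
 \Big[\frac{\tilde\Lambda^2}{\pi^2j^2}+\frac{z_+\tilde\Lambda}{\pi j}\Big]\\
 &\le\frac{\tilde\Lambda^2}2+O(\ell\ln\ell).
\end{align*}

The choice $\ell=\ln(1/\epsilon)+4\ln\ln(1/\epsilon)$ makes $|I(z)|/z^2$
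smaller than $\epsilon/2$ for small $\epsilon$. Sufficiently wide and distant
zones then satisfy Eq.~(\ref{eps}). We let first $\epsilon\to0$ and then
$z_\pm$ approach the edges of the band, and obtain
$\limsup W_{\min}/(C_0\Lambda^2)\le1/2$. Together with the lower bound this
proves Eq.~(\ref{Wmin}).

\end{document}
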